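\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}

\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\SSS}{\mathcal{S}}
\newcommand{\mean}[1]{\big\langle #1 \big\rangle}
\newcommand{\QED}{\mbox{\rule[-.5pt]{4pt}{7.5pt}}}
\newtheorem{claim}{Claim}[section]
\newtheorem{theorem}[claim]{Theorem}
\newtheorem{proposition}[claim]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title{Mean-chord inequalities by doubling the arc,
with application to isoperimetric problems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quote}
\noindent {\small Among closed curves of a given length, the circle
alone maximizes the mean square of the chords that span arcs of a
given length. We give a short proof which needs only the chain rule
and the Schwarz inequality. The derivative of the mean square chord is
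at most the root mean square chord of the doubled arc. Hence the best
constant in the comparison with the circle satisfies $M^2\le M$. The
proof covers all rectifiable loops in any dimension, together with the
case of equality. We then derive the consequences found by Exner,
Harrell and Loss: the circle is the unique optimizer for $p$-means of
chords with $p\le 2$, for the energy of a charged thread, and for the
ground state of a leaky quantum loop.}
\end{quote}


\section{Introduction}

Several shape optimization problems of mathematical physics depend on
a closed curve $\Gamma$ only through the lengths of its chords. Two
of them were solved by Exner, Harrell and Loss \cite{EHL}. One is to
maximize the ground state energy of the operator
 \begin{equation} \label{formal}
 H_{\alpha,\Gamma}= -\Delta-\alpha\delta(x-\Gamma)\,,\qquad \alpha>0\,,
 \end{equation}
in $L^2(\R^2)$, a model of a leaky quantum wire, over loops of a fixed
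length. The other is to minimize the renormalized Coulomb energy of a
uniformly charged loop in $\R^3$. The answer to each is the circle.
The reason is a single geometric inequality, Theorem~2.2 of
\cite{EHL}, which says that the circle has the largest mean square
chord at every arc length.

This inequality goes back to L\"uk\H{o} \cite{Lu}, and we know of two
ways to prove it. The shorter one, given by Abrams, Cantarella, Fu,
Ghomi and Howard \cite{ACFGH} and in \cite{EHL}, expands $\Gamma$ and
$\dot\Gamma$ in Fourier series. It relies on Parseval's theorem, that
is, on completeness of the trigonometric system, and on an inductive
proof of $|\sin nx|\le n|\sin x|$. The other is L\"uk\H{o}'s argument
for polygons, adapted to curves in \cite{ACFGH}. There a four-point
lemma yields a nonlinear differential inequality of second order,
which is treated by the maximum principle. The case of equality then
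takes the strong maximum principle and a Lagrange multiplier equation.

In this note we show that one differentiation is enough. If $D(t)$ is
the mean square chord at arc length $t$, then
 $$
 D'(t)\le \sqrt{D(2t)}\,,
 $$
and integrating this bound gives the sharp inequality at once. No
series expansion, maximum principle or auxiliary lemma is needed, and
neither is Wirtinger's inequality, which comes out as a corollary. We
have not found this argument in the literature; its relation to the
earlier ones is described in Sec.~\ref{remarks}.

The proof is in Sec.~\ref{geom}. The two physical problems are treated
in Secs.~\ref{elstat} and~\ref{pint}. Their reduction to chords is due
to \cite{Ex, EHL}, and we include it so that these theorems too are
proved in full.


\section{The inequalities for chords} \label{geom}

By a \emph{loop} of length $L$ in $\R^d$, $d\ge 2$, we mean an
$L$-periodic Lipschitz map $\Gamma:\R\to\R^d$ with $|\dot\Gamma|=1$
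almost everywhere. This class contains the piecewise differentiable
loops of \cite{EHL}, and self-intersections are allowed. A
\emph{circle} is always planar and traversed once. We write
$\mean{f}:=\frac1L\int_0^L f(s)\,\D s$ for the mean of an $L$-periodic
function, which is unchanged by shifts of $s$, and put
 $$
 D(u):=\mean{|\Gamma(s+u)-\Gamma(s)|^2}\,,\qquad
 \lambda(u):=\frac{L}{\pi}\sin\frac{\pi u}{L}\,.
 $$
Thus $\lambda(u)$ is the chord of an arc of length $u$ on the circle.
For $u\in(0,\frac12L]$ the inequalities in question read
 \begin{align}
 C_L^p(u):&\quad \mean{|\Gamma(s+u)-\Gamma(s)|^p}\le\lambda(u)^p\,,
 && 0<p\le 2\,, \label{Cplus}\\
 C_L^{-p}(u):&\quad \mean{|\Gamma(s+u)-\Gamma(s)|^{-p}}\ge
 \lambda(u)^{-p}\,, && p>0\,. \label{Cminus}
 \end{align}
They all follow from $C_L^2(u)$ by the usual convexity argument, cf.\
\cite[Sec.~3]{ACFGH}.

\begin{proposition} \label{convex}
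Let $\Phi:[0,\infty)\to(-\infty,+\infty]$ be convex, and finite and
strictly decreasing on $(0,\infty)$. Then $C_L^2(u)$ implies
 \begin{equation} \label{jensen}
 \mean{\Phi\big(|\Gamma(s+u)-\Gamma(s)|^2\big)}\ge
 \Phi\big(\lambda(u)^2\big)\,,
 \end{equation}
and if the former inequality is strict, so is the latter.
\end{proposition}
{\sl Proof:} A supporting line at $\lambda(u)^2$ gives
$\Phi(x)\ge\Phi(\lambda(u)^2)+m(\lambda(u)^2-x)$ with some $m>0$.
Substitute the squared chord for $x$ and take the mean.
\hfill\QED \vspace{.5em}

The choices $\Phi(x)=-x^{p/2}$ and $\Phi(x)=x^{-p/2}$ give
(\ref{Cplus}) and (\ref{Cminus}). We come to the main result.

\begin{theorem} \label{main}
For every loop $\Gamma$ and every $u\in(0,\frac12L]$ we have
$D(u)\le\lambda(u)^2$. Equality holds for a given $u$ if and only if
$\Gamma$ is a circle.
\end{theorem}
{\sl Proof:} Rescale to $L=2\pi$, so that $\lambda(u)=2\sin\frac u2$.
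Differentiate $D(t)=\mean{|\Gamma(s+\frac t2)-\Gamma(s-\frac t2)|^2}$
and shift $s$ in each of the two resulting terms:
 \begin{align}
 D'(t) &= \mean{\big(\Gamma(s+\tfrac t2)-\Gamma(s-\tfrac t2)\big)\cdot
 \big(\dot\Gamma(s+\tfrac t2)+\dot\Gamma(s-\tfrac t2)\big)} \nonumber\\
 &= \mean{\big(\Gamma(s)-\Gamma(s-t)\big)\cdot\dot\Gamma(s)}
 +\mean{\big(\Gamma(s+t)-\Gamma(s)\big)\cdot\dot\Gamma(s)} \nonumber\\
 &= \mean{\big(\Gamma(s+t)-\Gamma(s-t)\big)\cdot\dot\Gamma(s)}
 \;\le\;\sqrt{D(2t)}\,. \label{double}
 \end{align}
The last step is the Schwarz inequality. Differentiation under the
mean is allowed because the difference quotients are bounded, and the
last line shows that $D'$ is continuous.

Let $M$ be the supremum of $\sqrt{D(u)}/\lambda(u)$ over $0<u\le\pi$.
It is finite, since $\sqrt{D(u)}\le u\le\frac\pi2\lambda(u)$ there.
Both $D$ and $\lambda$ are invariant under $u\mapsto 2\pi-u$, so
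$\sqrt D\le M\lambda$ on all of $[0,2\pi]$. For $0<u\le\pi$ we
therefore get from (\ref{double})
 \begin{equation} \label{boot}
 D(u)\le\int_0^u\sqrt{D(2t)}\,\D t\le M\int_0^u 2\sin t\,\D t
 = M\lambda(u)^2\,.
 \end{equation}
Hence $M^2\le M$, that is, $M\le1$, and the inequality is proved.

A circle clearly gives equality. Conversely, let $D(u)=\lambda(u)^2$
for some $u\in(0,\pi]$. Then (\ref{boot}) is a chain of equalities
with $M=1$, so $D'(t)=\sqrt{D(2t)}=2\sin t$ for $0\le t\le u$.
Equality in the Schwarz inequality (\ref{double}) now means that, for
each such $t$ and almost every $s$,
 \begin{equation} \label{rigid}
 \Gamma(s+t)-\Gamma(s-t)=2\sin t\;\dot\Gamma(s)\,.
 \end{equation}
Taking any fixed $t\in(0,u)$, we see that $\dot\Gamma$ is as regular
as $\Gamma$. So $\Gamma$ is smooth and (\ref{rigid}) holds for all
$s$. Three derivatives in $t$ at $t=0$ give
$\dddot\Gamma=-\dot\Gamma$, whence $\dot\Gamma(s)=a\cos s+b\sin s$
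with $a,b\in\R^d$. Since $|\dot\Gamma|=1$ at
$s=0,\frac\pi2,\frac\pi4$, the vectors $a,b$ are orthonormal, and
$\Gamma$ is a circle. \hfill\QED \vspace{.5em}

Consequently (\ref{Cplus}), (\ref{Cminus}) and (\ref{jensen}) hold for
all loops, and they are strict unless $\Gamma$ is a circle.


\section{The charged thread} \label{elstat}

Let $\Gamma$ be a loop in $\R^3$ carrying a unit charge density. Its
Coulomb energy is infinite, so one follows \cite{EHL} in subtracting
that of the circle under the integral sign:
 \begin{equation} \label{energy}
 \delta(\Gamma):=2L\int_0^{L/2}\Big[
 \mean{|\Gamma(s+u)-\Gamma(s)|^{-1}}-\lambda(u)^{-1}\Big]\,\D u\,.
 \end{equation}

\begin{theorem} \label{coulomb}
For every loop, $\delta(\Gamma)\in[0,+\infty]$, and $\delta(\Gamma)=0$
if and only if $\Gamma$ is a circle. If $\Gamma$ is simple and of
class $C^2$, then $\delta(\Gamma)$ is finite.
\end{theorem}
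{\sl Proof:} The bracket in (\ref{energy}) vanishes for a circle. For
any other loop it is positive at every $u$, by the strict form of
$C_L^{-1}(u)$. If $\Gamma\in C^2$, then
$|\Gamma(s+u)-\Gamma(s)|=u+\OO(u^2)$ uniformly in $s$, and the same is
true of $\lambda(u)$. The bracket is thus bounded for small $u$. If
$\Gamma$ is also simple, the chords for the remaining $u$ are bounded
away from zero by compactness. \hfill\QED \vspace{.5em}

The word ``simple'' does not appear in \cite[Theorem~3.1]{EHL}, but
finiteness needs some such hypothesis. For a round curve traversed
twice, the integral (\ref{energy}) diverges at $u=\frac12L$.


\section{The leaky loop} \label{pint}

Let now $\Gamma$ be a loop in $\R^2$. We denote by $\SSS$ the real
Schwartz functions on $\R^2$ and by $\|\cdot\|$ the norm of
$L^2(\R^2)$, and set
 $$
 \epsilon_1(\alpha,\Gamma):=\inf_{\psi\in\SSS,\;\|\psi\|=1}
 \left\{\|\nabla\psi\|^2-\alpha\int_0^L\psi(\Gamma(s))^2\,\D s\right\}.
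 $$
This is the bottom of the spectrum of (\ref{formal}) whenever that
operator is defined through its quadratic form as in \cite{BEKS}. For
very rough loops we allow the value $-\infty$.

The only spectral fact we quote concerns the circle $\CC$ of length
$L$. In that case the form is closed on $H^1(\R^2)$, and
$\epsilon_1(\alpha,\CC)$ is a negative eigenvalue \cite{BEKS, BT}. It
has a radial eigenfunction $\phi$: take any minimizer of the form,
replace it by its modulus, and average over rotations.

\begin{theorem} \label{leaky}
For all $\alpha>0$ and $L>0$, every loop $\Gamma$ of length $L$ other
than a circle satisfies
$\epsilon_1(\alpha,\Gamma)<\epsilon_1(\alpha,\CC)$.
\end{theorem}
{\sl Proof:} We give a variational version of the Birman--Schwinger
argument of \cite{Ex}. Write $\epsilon_1(\alpha,\CC)=-\kappa^2$ with
$\kappa>0$, and put
$\|\psi\|_\kappa^2:=\|\nabla\psi\|^2+\kappa^2\|\psi\|^2$ and
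$\ell_\Gamma(\psi):=\int_0^L\psi(\Gamma(s))\,\D s$. For any loop we
have the standard energy formula
 \begin{equation} \label{dual}
 J(\Gamma):=\sup_{0\ne\psi\in\SSS}
 \frac{\ell_\Gamma(\psi)^2}{\|\psi\|_\kappa^2}
 =\frac1{2\pi}\int_0^L\!\!\int_0^L
 K_0\big(\kappa|\Gamma(s)-\Gamma(s')|\big)\,\D s\,\D s'\,,
 \end{equation}
where $K_0$ is the Macdonald function and both sides may be infinite.
To see this, recall that $(-\Delta+\kappa^2)^{-1/2}$ maps $\SSS$ onto
itself and is the convolution with $g(x)=\e^{-\kappa|x|}/(2\pi|x|)$,
and that $(g*g)(x)=\frac1{2\pi}K_0(\kappa|x|)$. For $\psi=g*f$ we have
$\|\psi\|_\kappa=\|f\|$ and $\ell_\Gamma(\psi)=\int fV\,\D x$, where
$V(x):=\int_0^L g(x-\Gamma(s))\,\D s$. The supremum is therefore
$\|V\|^2$, which equals the double integral by Tonelli's theorem.

The singularity of $K_0$ is logarithmic, so $J(\CC)$ is finite. By
density and the trace theorem, the bound
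$\ell_\CC(\psi)^2\le J(\CC)\|\psi\|_\kappa^2$ extends to $H^1(\R^2)$.
Since the eigenfunction $\phi$ is constant on $\CC$,
 $$
 \|\phi\|_\kappa^2=\alpha\int_0^L\phi(\CC(s))^2\,\D s
 =\frac\alpha L\,\ell_\CC(\phi)^2
 \le\frac\alpha L\,J(\CC)\,\|\phi\|_\kappa^2\,,
 $$
and thus $J(\CC)\ge L/\alpha$.

The function $\Phi(x)=K_0(\kappa\sqrt x)=\int_0^\infty
\e^{-\kappa\sqrt x\cosh\tau}\,\D\tau$ is convex and strictly
decreasing, because the integrand is. If $\Gamma$ is not a circle, the
strict form of (\ref{jensen}) gives
 $$
 J(\Gamma)=\frac L\pi\int_0^{L/2}
 \mean{\Phi\big(|\Gamma(s+u)-\Gamma(s)|^2\big)}\,\D u
 >J(\CC)\ge\frac L\alpha\,.
 $$
By the definition of $J(\Gamma)$ and the Schwarz inequality, some
$\psi\in\SSS$ then satisfies
 $$
 \|\psi\|_\kappa^2<\frac\alpha L\,\ell_\Gamma(\psi)^2
 \le\alpha\int_0^L\psi(\Gamma(s))^2\,\D s\,.
 $$
This says that $\epsilon_1(\alpha,\Gamma)<-\kappa^2$.
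\hfill\QED \vspace{.5em}

A different route to the spectral inequality, by transplanting the
radial ground state, is taken in \cite{EL}.


\section{Remarks on the doubling argument} \label{remarks}

The closest relative of our proof of Theorem~\ref{main} is the maximum
principle proof in \cite[Sec.~2]{ACFGH}. It too differentiates $D$ and
studies the ratio $D/\lambda^2$. Its starting point is L\"uk\H{o}'s
lemma that any four points satisfy
 $$
 |PR|^2+|QS|^2\le|QR|^2+|PS|^2+2\,|PQ|\,|RS|\,.
 $$
Shrinking the two sides $QR$ and $PS$ leads there to
$(\log D)''\ge-2/D$. Although we did not need the lemma,
(\ref{double}) is another of its limiting cases. Take
$P=\Gamma(s-t)$, $Q=\Gamma(s+t)$, $R=\Gamma(s+h)$, $S=\Gamma(s)$,
average over $s$, and let $h\to0$. The gain comes from shrinking only
the side $RS$. The resulting inequality is of first order, and its two
sides scale differently in $D$, which is what forces $M^2\le M$.

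Unit speed entered the proof of the inequality only through
$\mean{|\dot\Gamma|^2}=1$; this condition already implies
$D(u)\le u^2$, by the Schwarz inequality. The same lines therefore
prove
 $$
 \mean{|f(s+u)-f(s)|^2}\le 4\sin^2\frac u2\;\mean{|\dot f|^2}
 $$
for every $2\pi$-periodic $C^1$ map $f:\R\to\R^d$, which is the
Wirtinger-type inequality of \cite{ACFGH}. Averaging over
$u\in[0,2\pi]$ gives Wirtinger's inequality itself,
$\mean{|f-\langle f\rangle|^2}\le\mean{|\dot f|^2}$.

The cancellation in (\ref{double}) is special to squared chords, and
the argument says nothing about the exponents $p>2$ discussed in
\cite[Sec.~5]{EHL}.


\end{document}
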